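\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\tM}{\widetilde M}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Bismut K\"ahler-like metrics]{Bismut K\"ahler-like metrics on a compact complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

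\begin{abstract}
Complete simply-connected Bismut K\"ahler-like ({\em BKL}) manifolds were classified by Zhao and Zheng in dimensions $4$ and $5$, and by Barbaro, Pediconi and Tardini in general. We prove that, for a compact manifold, the factors in this classification are determined by the complex structure up to explicit changes of their metrics. More precisely, we find all {\em BKL} metrics on a compact complex manifold which admits one, in every dimension and with no restriction on the K\"ahler factor. It follows that these metrics form a contractible space, that every compact group of automorphisms preserves one of them, and that their existence descends along finite unramified covers. We also show that every pluriclosed metric on such a manifold has the torsion class of a {\em BKL} metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

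On a Hermitian manifold $(M^n,g)$ there is exactly one connection that preserves $g$ and the complex structure $J$ and has a $3$-form as its torsion, the {\em Bismut connection} \cite{Bismut}. Following \cite{YZ} and \cite{AOUV}, one calls $g$ {\em Bismut K\"ahler-like}, or {\em BKL}, when the curvature of this connection has all the symmetries of a K\"ahler curvature tensor. By \cite{ZZ}, this happens precisely when $g$ is pluriclosed and the torsion is parallel.

{\em BKL} surfaces are the Vaisman ones, and the compact ones were listed by Belgun \cite{Belgun}. Threefolds were treated by Yau, Zhao and Zheng \cite{YZZ}. Zhao and Zheng \cite[Theorems 4 and 5]{ZZ45} then classified the complete simply-connected {\em BKL} manifolds of dimensions $4$ and $5$ that are {\em full}, meaning without K\"ahler de Rham factor. Their cases are distinguished by the {\em $B$-rank}, the rank of a tensor $B$ whose kernel is the orthogonal complement of the image of the Chern torsion. Barbaro, Pediconi and Tardini \cite[Theorem A]{BPT} extended the classification to all dimensions; see also \cite{MS}.

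We use their theorem in the following form. The universal cover of a complete {\em BKL} manifold $M=\tM/\Gamma$ is a Riemannian product
\begin{equation}\label{model}
\tM=X\times\R^{\ell}\times L_1\times\cdots\times L_p .
\end{equation}
Here $X$ is K\"ahler. For some $k\leq p$, each $L_i$ with $i\leq k$ is a Sasakian $3$-manifold. That is, it has a unit Killing field $\xi_i$ whose dual form $\eta_i$ has as differential a positive constant multiple of the area form of the oriented planes $\xi_i^{\perp}$. For $a>k$, $L_a$ is a compact simple Lie group of rank at least $2$ with a bi-invariant metric. Put $\fw_i=\R\xi_i$, and for $a>k$ let $\fw_a$ consist of the left invariant fields of a maximal torus of $L_a$. Let $E_a$ be the orthogonal complement of $\fw_a$ in $TL_a$, and write
$$\fw=\fw_1\oplus\cdots\oplus\fw_p,\qquad \fv=\R^{\ell}\oplus\fw,\qquad \Sigma_a=L_a/\exp\fw_a .$$
The complex structure is {\em standard}. It is the given one on $X$, the rotation by $\pi/2$ on $E_i$, the lift to $E_a$ of an invariant complex structure of the flag manifold $\Sigma_a$ for $a>k$, and a constant orthogonal complex structure on $\fv$. Conversely, every such product is {\em BKL}.

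We always move $\R^\ell\cap J\R^\ell$ into $X$. Then $\fv=\fw+J\fw$, and $g$ is full exactly when $X$ is a point. Let $h$ be the inner product of $\fv$ and $\theta\colon T\tM\to\fv$ the orthogonal projection. With $g_a=g|_{E_a}$, the metric reads
\begin{equation}\label{metric}
g=g_X+h(\theta,\theta)+g_1+\cdots+g_p .
\end{equation}

These results describe one metric at a time. They leave open whether different products (\ref{model}) can produce the same complex manifold, and which {\em BKL} metrics a given complex manifold carries. Compactness is essential for such questions: $\CC^2$ has both a flat metric and a complete full {\em BKL} metric, lifted from a Kodaira surface. It is known that a compact non-K\"ahler {\em BKL} manifold has no K\"ahler metric \cite{ZZ}, and that for $n\geq3$ a conformal class contains at most one {\em BKL} metric up to scale \cite{YZZ}. For $n=2$ one has the uniqueness theory of Vaisman metrics \cite{Tsukada}, \cite{OV}, and the Bismut flat case is studied in \cite{WYZ}, \cite{BP}. The purpose of this paper is to answer both questions for all compact manifolds. Objects attached to a second metric $g'$ will carry a prime, and $d^cf=-df\circ J$.

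\begin{theorem}\label{thm1}
Let $g$ and $g'$ be BKL metrics on a compact complex manifold. Then $\fv=\fv'$, $\ker B=\ker B'$, $(\ell,k,p)=(\ell',k',p')$, and $X$ is biholomorphic to $X'$. After reordering, $\fw_a=\fw'_a$ for all $a$, and the groups $L_a$, $L'_a$ are isomorphic for $a>k$. For $i\leq k$, $L'_i$ arises from $L_i$ by replacing $\eta_i$ with $\eta_i+d^cf_i$, where $\xi_i(f_i)=0$, and rescaling the Reeb and transverse directions by constants. In particular, the $B$-rank and fullness depend only on the complex manifold.
\end{theorem}

The distributions tangent to the factors do depend on the metric. To say how, we need one more space. It will follow from Lemma \ref{tame} that there is a largest space $\fa$ of vector fields on $X$ that are parallel for some $\Gamma$-invariant K\"ahler metric. Also, if $L_i$ is non-compact, then $\Sigma_i$ is the plane $\CC$ or the upper half-plane $\HH$.

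\begin{theorem}\label{thm2}
Let $(M^n,g)$ be a compact BKL manifold. After pulling back by an element of $\operatorname{Aut}^0(M)$, which is the identity if $p=k$, every BKL metric $g'$ on $M$ is given on $\tM$ by
\begin{equation}\label{all}
\begin{split}
g'&=\pi_F^*\hat g+h'(\theta',\theta')+\sum_{i\leq k}c_i\,(d\eta_i+dd^cf_i)(\cdot,J\cdot)+\sum_{a>k}c_a\,g_a,\\
\theta'&=\theta+\sum_{i\leq k}\big(d^cf_i\otimes\xi_i-df_i\otimes J\xi_i\big)+\beta ,
\end{split}
\end{equation}
where
\begin{enumerate}
\item[(i)] $c_1,\dots,c_p$ are positive constants, and $h'$ is a $J$-invariant inner product on $\fv$ which makes the $\fw_a$ mutually orthogonal and equals $c_ah$ on $\fw_a$ for $a>k$;
\item[(ii)] $f_i$ is a $\xi_i$-invariant function on $L_i$ with $d\eta_i+dd^cf_i>0$ on $E_i$;
\item[(iii)] $\beta$ is a closed, $J$-linear, $\fv$-valued $1$-form vanishing on $\fv$;
\item[(iv)] $\hat g$ is a K\"ahler metric on $X$, $F=\sum F_i$ is a sum of holomorphic maps $F_i\colon\Sigma_i\to\fa$, one for each non-compact $L_i$, and $\pi_F\colon\tM\to X$ sends a point with $X$-component $x$ to $\exp(-F)x$.
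\end{enumerate}
Conversely, every $\Gamma$-invariant metric of this form is a BKL metric on $M$.
\end{theorem}

The sum of two {\em BKL} metrics need not be {\em BKL} (Remark \ref{notconvex}), so they cannot be averaged as K\"ahler metrics are. Theorem \ref{thm2} provides a substitute.

\begin{theorem}\label{thm3}
Let $M$ be a compact complex manifold that admits a BKL metric. The space of BKL metrics on $M$ is contractible in the $C^\infty$ topology, and every compact group of automorphisms of $M$ preserves a BKL metric. Consequently, a compact complex manifold admits a BKL metric if and only if some finite unramified cover of it does.
\end{theorem}

The last result compares {\em BKL} metrics with arbitrary pluriclosed metrics $\omega$. The {\em torsion class} $[\partial\omega]\in H^{2,1}_{\db}(M)$ is the invariant that enters the study of pluriclosed flow in \cite{GJS}.

\begin{theorem}\label{thm4}
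Let $M$ be a compact complex manifold that admits a BKL metric. Every pluriclosed metric $\omega$ on $M$ can be written as
$$\omega=\omega_0+\sigma+\db\alpha+\partial\overline{\alpha},$$
where $\omega_0$ is a BKL metric, $\sigma$ is a closed real $(1,1)$-form and $\alpha$ is a $(1,0)$-form. In particular, $\omega$ and $\omega_0$ have the same torsion class.
\end{theorem}

When $M$ admits a Bismut flat metric, this was proved very recently by Barbaro and Pediconi \cite[Theorem 4.7]{BP}, with $\omega_0$ Bismut flat and $\sigma=0$. We follow them in using basic cohomology and Borel's description of the cohomology of flag manifolds. In general $\sigma$ cannot be omitted (Remark \ref{sharp}).

In \S\ref{fol} we recover $\fv$ and the foliations $E_a^\perp$ from the complex structure. The use of semipositive forms there is modelled on the standard proof of Tsukada's theorem \cite{Tsukada} that the Lee field of a compact Vaisman manifold is unique up to scale. The main difficulty is the factor $X$, whose geometry is arbitrary and on which $\Gamma$ need not act discretely. It is handled in \S\ref{kahler}. The theorems are proved in \S\ref{proofs} and \S\ref{pluri}.

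\section{The canonical foliations of Bismut K\"ahler-like manifolds}\label{fol}

All manifolds are connected. Unless stated otherwise, holomorphic vector fields are regarded as real fields, on which $\sqrt{-1}$ acts by $J$. Write $K=L_{k+1}\times\cdots\times L_p$, let $\mathsf T$ be its chosen maximal torus, and let $\fk$ be the Lie algebra of right invariant fields of $K$, viewed on $\tM$.

We take the following facts from \cite[\S 3]{BPT}. The fields in $\fv$ and $\fk$ are holomorphic and Killing, and $\fv$ is abelian and commutes with $\fk$. The Bismut torsion is the sum of the forms $\eta_i\wedge d\eta_i$ and the Cartan $3$-form of $K$. The bundle $E=\bigoplus E_a$ is an orthogonal sum of complex lines, namely the $E_i$ and the root spaces. If $\omega_1,\dots,\omega_r$ are their area forms, then
\begin{equation}\label{dtheta}
d\theta=\sum_{j=1}^r\omega_j\otimes v_j ,
\end{equation}
where each $v_j$ is a positive multiple of some $\xi_i$, or minus the vector dual to a positive root.

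Let $\cV$ be the distribution spanned by $\fv$. The contraction of the Bismut torsion with any vector in $TX\oplus\cV$ has type $(1,1)$, and the $v_j$ are non-zero. So the image of the Chern torsion is $E^{1,0}$, the $B$-rank is $r$, and $\ker B=(TX\oplus\cV)^{1,0}$.

\begin{lemma}\label{finite}
Every holomorphic isometry of $\tM$ permutes the factors $L_a$ and preserves $TX$ and $\fk$. Those which preserve each $L_a$, fix every element of $\fv$, and act on $K$ by $x\mapsto yxt$ with $y\in K$, $t\in\mathsf T$, form a subgroup of finite index.
\end{lemma}

\begin{proof}
Each $L_i$ is irreducible, since all planes containing $\xi_i$ have positive curvature. So the $L_a$ are exactly the de Rham factors on which the torsion is non-zero, and they are permuted. The bundle $TX$ is the largest $J$-invariant subbundle of the kernel of the torsion, so it is preserved.

A holomorphic isometry preserving $L_i$ preserves $E_i=TL_i\cap JTL_i$ with its orientation, and therefore fixes $\xi_i$. A subgroup of finite index acts on $K$ by maps $x\mapsto yxt$ with $y,t\in K$. Such a map preserves the restriction to $K$ of the K\"ahler form $\omega$ of $g$, which is left invariant. Hence $\operatorname{Ad}(t)$ fixes $\sum\omega(e_\mu,e_\nu)[e_\mu,e_\nu]$, where $e$ is an orthonormal basis of the Lie algebra. This vector is a non-zero multiple of the sum of the positive roots, so it is regular, and $t\in\mathsf T$. Thus $\fw$ is fixed pointwise, and so is $\fv=\fw+J\fw$. It also follows that $\fk$ is the derived algebra of the algebra of holomorphic Killing fields tangent to $K$, so $\fk$ is always preserved.
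\end{proof}

\begin{definition}
A {\em BKL} metric on $M$ is {\bf split} if $\Gamma$ lies in the subgroup of Lemma \ref{finite}.
\end{definition}

Any two {\em BKL} metrics become split on a common finite cover. Until the end of \S\ref{kahler}, $M$ is compact and $g$, $g'$ are split. In particular $\fv$, $\theta$ and $g_X$ are defined on $M$.

Let $\Omega_a$ be the $\fw_a$-component of $d\theta$, and $r_a$ the complex rank of $E_a$. Choose $\lambda_a\in\fv^*$ which vanishes on $\fw_b$ for $b\neq a$ and is positive on the $v_j$ lying in $\fw_a$, with $\lambda_i(\xi_i)=1$. Then $\psi_a=\lambda_a(d\theta)$ is a closed semipositive $(1,1)$-form with kernel $\cF_a=E_a^\perp$, and $\psi_i=d\eta_i$. The leaf space of $\cF_a$ in $\tM$ is $\Sigma_a$.

A form is {\em basic} if it is $\fv$-invariant and its contractions with $\fv$ vanish. Put $m=\dim_\CC X$ and $q=m+r$. The basic form
$$\omega_T=\omega_X+\psi_1+\cdots+\psi_p$$
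makes the local leaf spaces of $\cV$ into K\"ahler products of dimension $q$. Let $\nu$ be the wedge product of all components of $\theta$ in a real basis of $\fv$. For a basic form $\tau$ of degree $2q-1$ we have $\tau\wedge d\nu=0$, and hence
\begin{equation}\label{stokes}
\int_M d\tau\wedge\nu=0 .
\end{equation}
So $\cV$ is a homologically orientable, transversely K\"ahler foliation. By El Kacimi-Alaoui \cite{EK}, the Hodge decomposition, the K\"ahler identities and the $\partial\db$-lemma hold for basic forms. The Laplacian is that of $\omega_T$ on the local leaf spaces.

\begin{lemma}\label{semipos}
The kernel of every closed semipositive $(1,1)$-form $\psi$ on $M$ contains $\cV$.
\end{lemma}

\begin{proof}
Let $w\in\fw_a$. It is a Killing field and an eigenvector of the Ricci tensor with constant positive eigenvalue, so $w^\flat$ is a constant multiple of $d^*dw^\flat$. Thus $\iota_w\mathrm{vol}=d\tau$, where $\tau$ is a constant multiple of $*dw^\flat$ and is therefore invariant under $Jw$. It follows that $\iota_{Jw}\iota_w\mathrm{vol}=-d\iota_{Jw}\tau$, and
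$$\int_M\psi(w,Jw)\,\mathrm{vol}=\int_M\psi\wedge\iota_{Jw}\iota_w\mathrm{vol}=0 .$$
As $\psi\geq 0$, both $w$ and $Jw$ lie in its kernel. These fields span $\fv$.
\end{proof}

\begin{proposition}\label{canon}
We have $\fv=\fv'$ and $(k,p)=(k',p')$. After reordering, $\fw_a=\fw'_a$ and $\cF_a=\cF'_a$ for all $a$. The form $\theta'-\theta$ is basic.
\end{proposition}

\begin{proof}
Lemma \ref{semipos} applied to $\omega'_T$ gives $\cV\subseteq\cV'$, so $\cV=\cV'$ by symmetry. This bundle is holomorphically trivial, and both $\fv$ and $\fv'$ are its space of holomorphic sections. The forms $\theta$, $\theta'$ are $\fv$-invariant and restrict to the identity on $\fv$, so their difference is basic.

Consider the non-zero polynomial on $\fv^*$ given, according to (\ref{dtheta}), by
$$P(\lambda)=\int_M\lambda(d\theta)^r\wedge\omega_X^m\wedge\nu=C\prod_{j=1}^r\lambda(v_j).$$
By (\ref{stokes}), the integral is unchanged when $d\theta$ is replaced by $d\theta'$. Hence $r'\geq r$, and $r'=r$ by symmetry. Now $P(\lambda)=C'\prod\lambda(v'_j)$, so the lines $\R v_j$ and $\R v'_j$ agree up to order.

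An irreducible root system cannot be divided between two subspaces that meet only in $0$. Indeed, there would be non-orthogonal roots $\alpha_1$, $\alpha_2$, one in each, and one of $\alpha_1\pm\alpha_2$ would be a root lying in neither. So each $\fw_a$ is contained in some $\fw'_b$, and conversely. After reordering, $\fw_a=\fw_a'$. The Sasakian factors are those with $\dim\fw_a=1$, so $k=k'$.

If $r_a=q$, then $\cF_a=\cV\subseteq\cF'_a$. Otherwise (\ref{stokes}) gives
$$\int_M\psi'_a\wedge\psi_a^{r_a}\wedge\omega_T^{q-r_a-1}\wedge\nu=\int_M\lambda'_a(\Omega_a)\wedge\psi_a^{r_a}\wedge\omega_T^{q-r_a-1}\wedge\nu=0,$$
because $\Omega_a\wedge\psi_a^{r_a}=0$. The first integrand is a non-zero constant times the trace of $\psi'_a$ on $\cF_a/\cV$. Since $\psi'_a\geq0$, we again get $\cF_a\subseteq\cF'_a$. Equality follows by symmetry.
\end{proof}

In particular $TX\oplus\cV=\bigcap_a\cF_a=TX'\oplus\cV$, which says that $\ker B=\ker B'$.

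\section{The K\"ahler factor}\label{kahler}

It remains to compare the foliations $\ker\omega_X$ and $\ker\omega'_X$, which can be different. We prepare this with three lemmas. A cocompact action below is not assumed to be discrete.

\begin{lemma}\label{sasaki}
Suppose that $L_i$ is non-compact. Then $\Sigma_i$ is a Riemann surface biholomorphic to $\CC$ or $\HH$. In the first case $g_i$ is uniformly equivalent to the Euclidean metric. In the second case the image of $\Gamma$ in $PSL_2(\R)$ is discrete or dense.
\end{lemma}

\begin{proof}
The Reeb flow is either a closed subgroup isomorphic to $\R$ of the isometry group of $L_i$, or it is dense in a torus. In the latter case the Killing fields of the torus are $\Gamma$-invariant, hence bounded. So one of them, close to $\xi_i$, generates a circle action without fixed points. Its orbit space is a non-compact surface and has $H^2=0$, so the action admits a closed connection form. This form has non-zero periods along the orbits, which is absurd as $L_i$ is simply-connected.

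Thus the flow is proper and free, and $\Sigma_i$ is a simply-connected surface. Its area form is exact, so it is $\CC$ or $\HH$. On $\CC$, a holomorphic isometry $w\mapsto aw+b$ of $g_i$ has $|a|=1$, and the claim follows from cocompactness.

On $\HH$, let $G$ be the closure of the image of $\Gamma$. Its preimage $G_1$ in the automorphism group of $L_i$ is a central extension of $G$ by $\R$. Let $G_2$ be the closure of the image of $\Gamma$ in the isometry group of the product of the other factors. Then $\Gamma$ is a cocompact lattice in $G_1\times G_2$, so $G_1$ and $G$ are unimodular. Suppose the Lie algebra of $G$ is proper and non-zero. By cocompactness $G$ preserves no point and no geodesic of $\HH$. Hence, up to conjugation, $G$ consists of maps $w\mapsto aw+b$ and contains all real translations. Cocompactness also forces $a\neq1$ for some element, contradicting unimodularity.
\end{proof}

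\begin{definition}
Let $\Gamma$ act cocompactly by holomorphic isometries on a K\"ahler manifold $Z$. A holomorphic vector field $\zeta$ on $Z$ is {\bf tame} if it is bounded and the maps $\exp(t\zeta)$, $t\in\CC$, have a common Lipschitz constant. The set of tame fields is denoted by $\fa(Z)$.
\end{definition}

This set is the same for all $\Gamma$-invariant K\"ahler metrics, and it contains their parallel fields.

\begin{lemma}\label{tame}
The set $\fa(Z)$ is a finite dimensional abelian complex Lie algebra, and its elements are parallel for some $\Gamma$-invariant K\"ahler metric. If $Z=X\times D$ is a K\"ahler product, then a tame field tangent to $X$ is independent of the point of $D$ and belongs to $\fa(X)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be tame and $\chi$ a bounded holomorphic field. For each $z\in Z$, the map $t\mapsto(\exp(t\zeta)_*\chi)(z)$ is bounded and entire, so $[\zeta,\chi]=0$. Thus tame fields commute, and sums of tame fields are tame. If $\zeta$ is tangent to $X$, the same argument applies on $X\times U$, with $\chi$ a coordinate field on a small ball $U\subset D$. This proves the last assertion.

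If $\zeta(z)=0$, the orbits of points near $z$ stay in a coordinate ball, so they are constant and $\zeta=0$. Hence $\fa(Z)$ has finite dimension, and all elements of $\exp\fa(Z)$ have a common Lipschitz constant.

The group $\Gamma$ preserves the supremum norm on $\fa(Z)$, and hence a Hermitian inner product. Let $\omega_R$ be the mean of $\exp(\zeta)^*\omega_Z$ over the ball of radius $R$ in $\fa(Z)$. These K\"ahler forms are $\Gamma$-invariant and uniformly equivalent to $\omega_Z$. By cocompactness and the Cauchy estimates, all their derivatives are uniformly bounded. So they converge along a sequence $R\to\infty$ to a $\Gamma$-invariant K\"ahler form. The limit is invariant under $\exp\fa(Z)$, since a fixed translate of a large ball differs from it by a set of small relative volume. For this metric, each $\zeta\in\fa(Z)$ is holomorphic with $\zeta$ and $J\zeta$ both Killing, so $\zeta$ is parallel.
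\end{proof}

Thus the space $\fa$ of the introduction is $\fa(X)$. The next lemma is a known form of Bieberbach's theorem (compare \cite{CTV}), and we include a proof.

\begin{lemma}\label{bieber}
Let $H$ be a group of isometries of a Euclidean space $V$ which preserves no proper non-empty affine subspace. Then $V$ lies within bounded distance of any $H$-orbit.
\end{lemma}

\begin{proof}
We may assume that $H$ is closed. If the translations in $H$ span a subspace $V_0\neq0$, they act cocompactly on $V_0$, and we conclude by induction applied to $V/V_0$.

So let $H$ contain no non-trivial translation. Its Lie algebra embeds in $\mathfrak{so}(V)$, and the semisimple part generates a compact normal subgroup. The fixed set of this subgroup is an invariant affine subspace, so the subgroup is trivial and $H^0$ is abelian. Auslander's theorem \cite[Theorem 8.24]{Rag} implies that, for a closed group of Euclidean isometries with solvable identity component, the closure of the group of linear parts has solvable identity component. That component is then a torus. As $H$ has no translations, it has an abelian normal subgroup $H_1$ of finite index.

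The points at which all elements of $H_1$ have minimal displacement form a non-empty affine subspace. It is $H$-invariant, and $H_1$ acts on it by translations. So it equals $V$ and $H_1$ is trivial. Then $H$ is finite, it fixes a point, and $V=0$.
\end{proof}

\begin{proposition}\label{shear}
There are $F$ and $\hat g$ as in Theorem \ref{thm2}(iv) such that $g'_X=\pi_F^*\hat g$. In particular, $X'$ is biholomorphic to $X$, and $TK'+\cV=TK+\cV$.
\end{proposition}

\begin{proof}
On the local leaf spaces of $\cV$, the kernel of $\omega'_X$ is a holomorphic subbundle. By Proposition \ref{canon} it is complementary to $TX$. So it is the graph of a basic holomorphic section $s=\sum s_a$ of $\bigoplus\operatorname{Hom}(E_a,TX)$, which is $\Gamma$-invariant and hence bounded.

A compact factor $L_a$ carries no non-constant basic holomorphic function, by the maximum principle. Its basic holomorphic $1$-forms are closed, hence exact, hence zero. Along a slice $L_a$ the bundles $TX$ and $E_b$, $b\neq a$, are trivial. It follows that $s_a=0$ and that the other $s_b$ are constant along $L_a$. Therefore $s$ and $\omega'_X$ descend to $X\times D$, where $D$ is the product of the $\Sigma_i$ with $L_i$ non-compact.

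Fix one such factor $\Sigma=\Sigma_i$, with coordinate $w$ and base point $w_0$, and write $X\times D=Z\times\Sigma$. Then $\zeta_w=s_i(\partial/\partial w)$ is a holomorphic family of bounded holomorphic fields on $Z$, tangent to $X$. We claim that
\begin{equation}\label{claim}
\zeta_w\in\fa(Z)\qquad\text{for all }w\in\Sigma .
\end{equation}

The leaves of the graph of $s_i$ have the form $\{(\Psi_w(z),w):w\in\Sigma\}$, where $\Psi_w$ is a holomorphic family of automorphisms of $Z$ with $\Psi_{w_0}=\mathrm{id}$. They exist for all $w$ because $s_i$ is bounded and $\Sigma$ is simply-connected. This graph is the kernel of the closed form $\omega'_X+\sum\psi_j$, where $j$ runs over the other factors of $D$. The restrictions of this form to the slices $Z\times\{w\}$ are uniformly equivalent to the metric of $Z$, and the $\Psi_w$ are isometries between them. So {\em the maps $\Psi_w^{\pm1}$ have a common Lipschitz constant.} We now go through the three cases of Lemma \ref{sasaki}.

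\smallskip
{\em Case 1: $\Sigma=\CC$.} By Liouville's theorem $\zeta_w=\zeta$ is independent of $w$. So $\Psi_w=\exp((w-w_0)\zeta)$, and $\zeta$ is tame.

\smallskip
{\em Case 2: $\Sigma=\HH$ and the image of $\Gamma$ is discrete.} The kernel $\Gamma_0$ of the action on $\Sigma$ then acts cocompactly on $Z$. By Montel's theorem, the Lie algebra $\fb$ of $\Gamma_0$-invariant holomorphic fields on $Z$ has finite dimension. It contains the $\zeta_w$. The maps $\Psi_w$ commute with $\Gamma_0$, so they define a holomorphic map $A(w)=(\Psi_w)_*\in GL(\fb)$.

The action of $\Gamma$ on the set of leaves is a second action on $Z$, given by $\hat\gamma=\Psi_{\gamma w_0}^{-1}\gamma$, and $\gamma\Psi_w=\Psi_{\gamma w}\hat\gamma$. Hence
$$A(\gamma w)=\gamma_*\,A(w)\,\hat\gamma_*^{-1}.$$
Both representations $\gamma_*$ and $\hat\gamma_*$ on $\fb$ are bounded, so each preserves a Hermitian inner product. For the resulting Hilbert--Schmidt norm, $|A|^2$ is a $\Gamma$-invariant subharmonic function. It attains its maximum, so $A$ is constant. Differentiating in $w$, we find that each $\zeta_w$ is central in $\fb$.

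Let $\fb_0$ be the complex span of the $\zeta_w$, and put $F_i(w)=\int_{w_0}^w\zeta_w\,dw\in\fb_0$. Since $\fb_0$ is abelian, $\Psi_w=\exp F_i(w)$. The map $F_i$ is equivariant for the isometric action $\gamma\cdot b=\gamma_*b+F_i(\gamma w_0)$ on $\fb_0$. If a real affine subspace is invariant, then the component of $F_i$ normal to it is harmonic and has $\Gamma$-invariant length, so it is constant. The values of $dF_i$ span $\fb_0$ over $\R$, so the subspace is all of $\fb_0$.

By Lemma \ref{bieber}, every $b\in\fb_0$ can now be written as $F_i(w)+e$, with $e$ in a fixed compact set. The maps $\exp e$ have a common Lipschitz constant, because they commute with the cocompact group $\Gamma_0$. So the same is true of the maps $\exp b=\Psi_w\circ\exp e$, and $\fb_0\subseteq\fa(Z)$.

\smallskip
{\em Case 3: $\Sigma=\HH$ and the image of $\Gamma$ is dense.} We show that $\zeta_w=0$. Here $\psi_i$ is a constant multiple of the Poincar\'e form. Regard $\zeta_w$ as a field of type $(1,0)$. The operator $I\tau=dw\wedge\iota_{\zeta_w}\tau$ is well defined on basic forms on $M$, and it commutes with $\db$. Write
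$$\omega'_X=\kappa+\sqrt{-1}\,\partial\db f$$
with $\kappa$ basic and harmonic. Let $\kappa_1$ be the component of $\kappa$ in $\Lambda^{1,0}X\otimes\Lambda^{0,1}\Sigma$. As $\omega_T$ is a product metric, $\kappa_1$ is harmonic, hence closed. So in local coordinates on $X$,
$$\kappa_1=\sum_{\mu=1}^m b_\mu(x,\overline w)\,dx^\mu\wedge d\overline w,$$
where the $b_\mu$ are holomorphic in $(x,\overline w)$.

We have $I\kappa_1=u\,\psi_i$ for a $\Gamma$-invariant function $u$ on $Z\times\Sigma$ that is holomorphic along $Z$. It is constant on a slice $Z\times\{w\}$ through a maximum point of $|u|$. The translates of this slice are dense, so $u$ is constant. Fix a point of $Z$, with $X$-component $x$. There we get, for a constant $c$,
$$\sum_{\mu=1}^m b_\mu(x,\overline{w}_1)\,\zeta^\mu_{w}=\frac{c}{(w-\overline{w}_1)^2}.$$
This holds for $w_1=w$, and hence for all $w,w_1\in\HH$, since both sides are holomorphic in $(w,\overline w_1)$. As $w_1$ varies, the left side stays in a space of functions of $w$ of dimension at most $m$, whereas the functions $(w-\overline w_1)^{-2}$ are linearly independent. So $c=0$ and $I\kappa_1=0$.

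Let $\Theta=\omega_X^m\wedge\bigwedge_{a\neq i}\psi_a^{r_a}$. Wedging a basic $2$-form with $\Theta$ retains only its $dw\wedge d\overline w$ component. The form $I(\partial\db f)\wedge\Theta=-d(I\partial f\wedge\Theta)$ contributes nothing by (\ref{stokes}), so
$$\int_M I\omega'_X\wedge\Theta\wedge\nu=\int_M I\kappa_1\wedge\Theta\wedge\nu=0 .$$
Since $\partial/\partial w+\zeta_w$ lies in $\ker\omega'_X$, the relevant component of $I\omega'_X$ is
$$\omega'_X(\zeta_w,\partial/\partial\overline w)=-\omega'_X(\zeta_w,\overline\zeta_w).$$
As $\omega'_X$ is positive on $TX$, we conclude that $\zeta_w=0$. This proves (\ref{claim}) in all cases.

\smallskip
By Lemma \ref{tame}, each $s_i$ is a holomorphic $1$-form on $\Sigma_i$ with values in $\fa$, so $s_i=dF_i$. The leaves of $\ker\omega'_X$ are then the fibres of $\pi_F$. Their leaf space is $X'$ by definition, so $\pi_F$ identifies $X'$ with $X$, and $g'_X=\pi_F^*\hat g$. Finally, $TK'+\cV=\ker\omega'_X\cap\bigcap_{i\leq k}\cF_i$, and this equals $TK+\cV$ because $s_a=0$ for $a>k$.
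\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofs}

We no longer assume that the metrics are split. Propositions \ref{canon} and \ref{shear} remain valid on $\tM$, as one sees by passing to a finite cover. Put $\fg=\fk+J\fk$. This is a Lie algebra of bounded holomorphic fields on $\tM$. The holomorphic fields of the full flag manifold $K/\mathsf T$ form the complexification of $\fk$ \cite{Dem}, so $\fg$ projects isomorphically onto them.

\begin{lemma}\label{conj}
We have $\fg=\fg'$. There is a unique $y\in J\fk$ with $\fk'=(\exp y)_*\fk$, and $y$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
For both metrics, the flag manifold is the leaf space of $\bigcap_{a>k}\cF_a$. Given an element of $\fg'$, subtract the element of $\fg$ with the same projection. By Proposition \ref{shear} the difference is tangent to $\cV$. It is holomorphic and commutes with $\fv$, so it is given by a basic holomorphic $\fv$-valued function, which is constant along $K$. Such differences commute with $\fg$ and with one another. Hence $\fg'=[\fg',\fg']\subseteq\fg$, and equality holds by symmetry.

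Now $\fk$ and $\fk'$ are compact real forms of $\fg$, and the polar decomposition gives a unique $y$. Since $\Gamma$ preserves $\fk$ and $\fk'$ by Lemma \ref{finite}, it fixes $y$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
By Lemma \ref{conj}, $\exp y$ descends to an element of $\operatorname{Aut}^0(M)$. After pulling back by it, we have $\fk'=\fk$. We then work on a finite cover on which both metrics are split. The first term of (\ref{all}) is supplied by Proposition \ref{shear}, and the $\fw_a$ are $h'$-orthogonal by Proposition \ref{canon}.

Let $a>k$, and let $\fk_a$ be the simple ideal of $\fk$ that is not tangent to $\cF_a$. For both metrics, the slices $L_a$ are the orbits of $\fk_a$, and the metric induces a constant invariant inner product on $\fk_a$. So $g'=c_ag$ on $TL_a$ for a constant $c_a$. In particular $E'_a=E_a$, and $\theta'=\theta$ on these slices. The tensors $g'_a$ and $\Omega'_a$ vanish on $\cF_a$, so they are determined by their restrictions to $E_a$. Hence $g'_a=c_ag_a$ and $\Omega'_a=\Omega_a$.

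Let $i\leq k$. By Proposition \ref{canon}, $\Omega'_i=u_i\,d\eta_i\otimes\xi_i$ with $u_i$ nowhere zero, and $(u_i-1)d\eta_i$ is the differential of a basic form. By (\ref{stokes}) the mean of $u_i$ is $1$, so $u_i>0$. The $\partial\db$-lemma gives $(u_i-1)d\eta_i=dd^cf_i$ for a basic function $f_i$. If $q\geq2$, then
$$\int_M df_i\wedge d^cf_i\wedge d\eta_i\wedge\omega_T^{q-2}\wedge\nu=-\int_M f_i\,dd^cf_i\wedge d\eta_i\wedge\omega_T^{q-2}\wedge\nu=0 .$$
So $f_i$ is constant along $\cF_i$, which is also clear if $q=1$. Thus $f_i$ is a function on $L_i$. Since $L'_i$ is Sasakian, $g'_i$ is a constant multiple of $u_i\,d\eta_i(\cdot,J\cdot)$.

Define $\beta$ by the second line of (\ref{all}). It is basic and $J$-linear, and it is closed by what we have found for the $\Omega'_a$. So $g'$ has the stated form.

Conversely, let data (i)--(iv) be given, and let $\fu$ be the $h'$-orthogonal complement of $\fw$ in $\fv$. Let $L''_i$ be $L_i$ with the Sasakian metric
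$$h'(\xi_i,\xi_i)\,(\eta_i+d^cf_i)^2+c_i\,(d\eta_i+dd^cf_i)(\cdot,J\cdot),$$
and for $a>k$ let $L''_a$ be $L_a$ with its metric multiplied by $c_a$. The product
\begin{equation}\label{newmodel}
M''=(X,\hat g)\times(\fu,h')\times L''_1\times\cdots\times L''_p
\end{equation}
induces the inner product $h'$ on $\fu\oplus\fw=\fv$. So the given $J$ on $\fv$ defines a standard complex structure, and $M''$ is {\em BKL}. Let $\theta''$ be its projection onto $\fv$.

Write $t=t_\fu+t_\fw$ for $t\in\R^\ell$, and for $z\in\prod L_a$ put
$$\Phi(x,t,z)=\big(\exp(-F(z))x,\ t_\fu,\ \exp(t_\fw)z\big).$$
This is a $\fv$-equivariant diffeomorphism $\tM\to M''$, which is holomorphic on the local leaf spaces of $\cV$. The form $\theta'-\Phi^*\theta''$ is basic and closed, so it equals $dG$ for a basic map $G\colon\tM\to\fv$. The diffeomorphism $\exp(G)\Phi$ has the same two properties as $\Phi$, and it pulls $\theta''$ back to $\theta'$. Both forms are $J$-linear, so this map is holomorphic. Comparing (\ref{all}) with (\ref{metric}) for $M''$, we see that it is an isometry from $g'$ to $M''$. Hence $g'$ is {\em BKL}.
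\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
The statements about $\fv$, $\fw_a$, $\ker B$, $k$, $p$ and $\ell=\dim\fv-\dim\fw$ follow from Proposition \ref{canon}. The preceding proof shows that $(\tM,g')$ is holomorphically isometric to (\ref{newmodel}), which gives the statements about the factors.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
Let $\mathcal B$ be the space of {\em BKL} metrics on $M$. The spaces $\fv$, $\fg$ and the collection of pairs $(\fw_a,\cF_a)$ are the same for all its members. They are therefore preserved by the lifts of all automorphisms of $M$. Each $g'\in\mathcal B$ can be written as
$$g'=g'_X+h'(\theta',\theta')+c'(d\theta')(\cdot,J\cdot)+b',\qquad b'=\sum_{a>k}g'_a,$$
where $c'$ is a linear form on $\fw$ that vanishes on $\fw_a$ for $a>k$. These five data are obtained from $g'$ by restricting it to fixed distributions and to their orthogonal complements. So they depend continuously on $g'$ and are natural under automorphisms.

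Let $\mathcal B_\fk\subseteq\mathcal B$ be defined by $\fk'=\fk$. By Lemma \ref{conj}, the map
$$(J\fk)^\Gamma\times\mathcal B_\fk\longrightarrow\mathcal B,\qquad (y,g')\mapsto(\exp y)_*g',$$
is a continuous bijection. Its inverse is continuous as well. Indeed, for a general member of $\mathcal B$ the metric $b'=\sum c_a(\exp y)_*g_a$ on $K/\mathsf T$ determines $y$. Along a convergent sequence of such metrics, the volumes of the factors bound the $c_a$ from above and below. The maps $\exp y$ are then uniformly bi-Lipschitz on $K/\mathsf T$, so $y$ stays bounded and hence converges.

By Theorem \ref{thm2} and its proof, $\mathcal B_\fk=\mathcal C\times\mathcal X$, where $\mathcal C$ is the set of possible quadruples $(h',\theta',c',b')$ and $\mathcal X$ is the set of possible $g'_X$. Conditions (i)--(iii) and $\Gamma$-invariance are convex, so $\mathcal C$ is convex.

Let $\mathcal A$ be the vector space of $\Gamma$-invariant forms $s=dF$ with $F$ as in (iv). The map $\mathcal X\to\mathcal A$ which records the kernel of $g'_X$ has convex fibres. By Lemma \ref{tame}, there is a K\"ahler metric $\overline g$ on $X$ invariant under $\Gamma$ and $\exp\fa$. If $\mathrm{pr}$ denotes the projection onto $TX$, then
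$$\pi_F^*\overline g=\overline g(\mathrm{pr}-s,\ \mathrm{pr}-s).$$
This tensor is $\Gamma$-invariant, so it defines a continuous section $\mathcal A\to\mathcal X$. Straight lines in the fibres retract $\mathcal X$ onto this section. Thus $\mathcal X$ is contractible, and so is $\mathcal B$.

Now let $C$ be a compact group of automorphisms. The group of its lifts acts isometrically on the symmetric space of compact real forms of $\fg$, and the orbit of $\fk$ is compact. By Cartan's theorem there is a fixed point. It is fixed by $\Gamma$, so it equals $(\exp y)_*\fk$ with $y\in(J\fk)^\Gamma$. Replacing $g$ by $(\exp y)_*g$, we may assume that $C$ preserves $\mathcal B_\fk$.

The action of $C$ on $\mathcal C$ is affine. So is its action on $\mathcal A$, which is an affine subspace of the space of complements of $(\bigcap\cF_a)/\cV$ in $TM/\cV$. Averaging with the Haar measure gives fixed points in $\mathcal C$ and in $\mathcal A$. The fibre of $\mathcal X$ over the latter is non-empty, convex and $C$-invariant, so one more average gives a fixed point in $\mathcal X$. Together they define a $C$-invariant {\em BKL} metric.

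Finally, suppose that a finite unramified cover of a compact complex manifold admits a {\em BKL} metric. Then so does a finite Galois cover, and a {\em BKL} metric invariant under its deck group descends. The other implication is clear.
\end{proof}

\begin{remark}\label{notconvex}
The set $\mathcal B$ itself need not be convex. Let $N$ be the product of a circle with the unit tangent bundle of a closed hyperbolic surface, with its standard {\em BKL} metric $g=h(\theta,\theta)+g_1$. Let $g'$ be obtained by adding to $\theta$ a holomorphic $1$-form $\beta\neq0$ of the surface. Then
$$\tfrac12(g+g')=h(\theta+\tfrac12\beta,\theta+\tfrac12\beta)+g_1+\tfrac14h(\beta,\beta).$$
If this metric were {\em BKL}, then $h(\beta,\beta)$ would be a constant multiple of $g_1$ by Theorem \ref{thm2}. But $\beta$ has zeros.
\end{remark}

\section{Pluriclosed metrics on {\em BKL} manifolds}\label{pluri}

We write $\equiv$ for equality of forms modulo the images of $\partial$ and $\db$.

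\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
Assume first that $M$ has a split {\em BKL} metric $g$. The closure of $\exp\fv$ in its isometry group is a torus, which acts on the finite dimensional Aeppli group $H^{1,1}_A(M)$. If $Z$ is the $(1,0)$-part of $v\in\fv$ and $\partial\db\tau=0$, then
$$\mathcal L_{\overline Z}\mathcal L_Z\tau=\partial(\mathcal L_{\overline Z}\iota_Z\tau)+\db(\iota_{\overline Z}\iota_Z\partial\tau)\equiv0 .$$
So $\mathcal L_v^2+\mathcal L_{Jv}^2$ acts as zero on $H^{1,1}_A(M)$. The weights of a torus are purely imaginary, so the action is trivial. After averaging, we may therefore assume that $\omega$ is $\fv$-invariant.

Let $\theta^\mu$ be the components of $\theta$ in a complex basis of $\fv$. They are $(1,0)$-forms with $\partial\theta^\mu=0$ and with $\db\theta^\mu=d\theta^\mu$ basic. Write
$$\omega=\sqrt{-1}\sum h'_{\mu\overline\rho}\,\theta^\mu\wedge\overline{\theta^\rho}+\sum\big(\theta^\mu\wedge\overline{\varphi}_\mu+\overline{\theta^\mu}\wedge\varphi_\mu\big)+\omega_B,$$
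where the functions $h'_{\mu\overline\rho}$, the $(1,0)$-forms $\varphi_\mu$ and the form $\omega_B$ are basic. In the equation $\partial\db\omega=0$, the coefficient of $\theta^\mu\wedge\overline{\theta^\rho}$ gives $\partial\db h'_{\mu\overline\rho}=0$. So these functions are constant and define a $J$-invariant inner product $h'$ on $\fv$.

The coefficient of $\overline{\theta^\mu}$ then gives $\partial\db\varphi_\mu=0$. Thus $\partial\varphi_\mu$ is a basic holomorphic $2$-form that is $\partial$-exact, so it vanishes. Hence $\varphi_\mu=\varphi^0_\mu+\partial u_\mu$, with $u_\mu$ a basic function and $\varphi^0_\mu$ a uniquely determined closed basic $(1,0)$-form. Since $\theta^\mu\wedge\db\overline u_\mu\equiv\overline u_\mu\,d\theta^\mu$, completing the square yields
\begin{equation}\label{normal}
\omega\equiv h'(J\theta',\theta')+\omega'_B,\qquad\theta'=\theta+\beta .
\end{equation}
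Here $\beta$ is as in Theorem \ref{thm2}(iii), and $\omega'_B$ is a real basic $(1,1)$-form. Applying $\partial\db$ to (\ref{normal}), we find that
$$Q=h'(d\theta\wedge d\theta)=\sum_{a,b}h'(\Omega_a\wedge\Omega_b)$$
is the differential of a basic form.

We deduce that $h'$ satisfies (i). By Borel's theorem \cite{Borel}, for $a>k$ the map $\lambda\mapsto[\lambda(\Omega_a)]$ identifies $H^*(\Sigma_a,\R)$ with the polynomial algebra on $\fw_a$, modulo the ideal generated by the Weyl invariants of positive degree. The restriction of $Q$ to a slice $L_a$ shows that $h'(\Omega_a\wedge\Omega_a)$ is exact on $\Sigma_a$. So $h'|_{\fw_a}$ is Weyl invariant, and hence equals $c_ah$ for some $c_a>0$.

Next let $a\neq b$ be arbitrary, and let $w_a\in\fw_a$, $w_b\in\fw_b$. There is a closed basic form $\tau_a$ of degree $2r_a-2$, coming from $L_a$, with $\Omega_a\wedge\tau_a=\psi_a^{r_a}\otimes w_a$. For $a\leq k$ it is a constant. For $a>k$ it is an invariant form on $\Sigma_a$ given by Poincar\'e duality. Choose $\tau_b$ in the same way. By (\ref{stokes}),
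$$0=\int_M Q\wedge\tau_a\wedge\tau_b\wedge\omega_X^m\wedge\bigwedge_{c\neq a,b}\psi_c^{r_c}\wedge\nu=2h'(w_a,w_b)\int_M\omega_X^m\wedge\bigwedge_c\psi_c^{r_c}\wedge\nu .$$
So $h'(w_a,w_b)=0$. By Theorem \ref{thm2}, the metric
$$g_0=g_X+h'(\theta',\theta')+\sum_{i\leq k}g_i+\sum_{a>k}c_ag_a$$
is {\em BKL}. Let $\omega_0$ be its K\"ahler form. By (\ref{normal}), $\omega-\omega_0\equiv\sigma_1$ for a real basic $(1,1)$-form $\sigma_1$ with $\partial\db\sigma_1=0$. The $\partial\db$-lemma gives $\partial\sigma_1=\partial\db\alpha_1$ for a basic $(1,0)$-form $\alpha_1$. Then $\sigma=\sigma_1-\db\alpha_1-\partial\overline\alpha_1$ is closed, and $\omega\equiv\omega_0+\sigma$.

In general, we carry out this construction on a finite Galois cover on which $g$ is split. The averaged form, $h'$ and $\theta'$ are determined by $\omega$ and $g$ without any choice. So $g_0$ is invariant under the deck group. It remains to average $\sigma$ and $\alpha$ over that group.
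\end{proof}

\begin{remark}\label{sharp}
The term $\sigma$ is needed. Let $C_1$, $C_2$ be closed hyperbolic surfaces, let $N\to C_2$ be as in Remark \ref{notconvex}, and let $\omega$ be the product metric on $M=C_1\times N$. Regard $\theta$ as a $(1,0)$-form. Take holomorphic $1$-forms $\mu_j\neq0$ on $C_j$ and put $\sigma=\mu_1\wedge\overline\mu_2+\overline\mu_1\wedge\mu_2$. For small $\varepsilon\neq0$, the form $\omega+\varepsilon\sigma$ is a pluriclosed metric.

Suppose that its Aeppli class contains a {\em BKL} metric $\omega'$. This metric is given by (\ref{all}), with $\fa=0$. Pairing both metrics with the closed $(2,2)$-form $\overline\theta\wedge\beta\wedge\omega_T$ shows that $\beta=0$. So $\omega'$ is a product metric on $C_1\times N$, and it pairs to zero with the closed form $\theta\wedge\overline\theta\wedge\sigma$. But the pairing of $\omega+\varepsilon\sigma$ with that form is $\varepsilon\int_M\theta\wedge\overline\theta\wedge\sigma^2\neq0$. Hence, unlike in the Bismut flat case, a positive Aeppli class on a compact {\em BKL} manifold need not contain a {\em BKL} metric.
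\end{remark}

\end{document}
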